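\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{bm}
\usepackage{hyperref}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\N}{\mathcal{N}}
\newtheorem{theorem}{Theorem}

\begin{document}
\title{Maximal Entanglement of Two V-type Atoms in a Dissipative Cavity by Detuning, Weak Measurement and Reversal: Protocols and Optimal Rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how far detuning and local measurements can raise the entanglement of two V-type atoms in a dissipative cavity. Earlier solutions of this model contain one excitation, which limits the negativity to $\N\le1$, while a maximally entangled pair of qutrits has $\N=2$. We solve the model for all atomic initial states. For every nonzero spontaneously generated interference (SGI) parameter $\theta$, a detuning $\delta$ takes an explicit product state to $\N=2-O(1/\delta)$ without driving or measurement. This rate is optimal, and at $\theta=0$ the negativity stays a fixed distance below 2. For the stationary state we optimize over all separable inputs and all local measurements with classical communication. The best success probability is of order $\sqrt{1-\N}$ for $\theta=0$, $1-\N$ for $0<|\theta|<1$, and $2-\N$ for $|\theta|=1$, compared with $(1-\N)^3$ for the reversal used previously. An exact Bell state can be extracted from the stationary state only when $|\theta|=1$, and the optimal probability is then $2/25$.
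\end{abstract}

\maketitle

\section{Introduction}

Coupling to an environment usually destroys entanglement, but an environment shared by two atoms can also create it. For qubits, the standard tools are the dark state of a lossy cavity \cite{Plenio}, the exchange of virtual photons in a detuned cavity \cite{Zheng}, and a weak measurement followed by its reversal \cite{Kim}. The last is a form of local filtering \cite{Bennett}. For some mixed states, filtering approaches maximal entanglement only as its success probability tends to zero \cite{Horodecki}. Entanglement and probability should therefore be optimized together \cite{Rozpedek}.

Several of these tools have been carried over to qutrits. Xiao and Li applied the reversal to amplitude damping \cite{Xiao}. Zou, Pahlke and Mathis proposed a maximally entangling scheme based on collisions in a nonresonant cavity that couples to one transition \cite{Zou}. Tavakoli \textit{et al.} heralded maximal entanglement by filtering the steady state of a thermal machine onto smaller local subspaces \cite{Tavakoli}. Derkacz and Jak\'obczyk found all asymptotic states of two V-type atoms under collective Markovian decay without SGI \cite{Derkacz}.

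Two V-type atoms with SGI in a common dissipative cavity were studied by Wang \textit{et al.} \cite{Wang}, who included a dipole-dipole interaction, and by Li \textit{et al.} \cite{Li}, who included detuning and measurement reversal. Starting from a product state, Li \textit{et al.} obtained a transient negativity close to 1 by detuning. With the reversal they obtained a stationary negativity of $0.82$, for which their formula gives a success probability of $5.5\times10^{-4}$. Both works assume a single excitation. Such states have at most half the negativity of a maximally entangled pair of qutrits. This leaves open whether the cavity can produce the full qutrit entanglement, and how efficient a reversal can be.

In this paper we answer both questions for the model of Ref.~\cite{Li}. We show that free evolution brings a product state arbitrarily close to $\N=2$ if and only if the SGI parameter is nonzero. For the strong coupling and the largest detuning used in Ref.~\cite{Li}, and for parallel dipoles, we prove $\N>1.85$. One local rotation then keeps the negativity above this value forever. We also find the optimal exponents of the success probability for every SGI parameter, and the exact optimal probability of a stationary Bell state.

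Section II describes the model and its solution. Section III collects the properties of the negativity that we need. Section IV presents the results and their interpretation, and Section V concludes. The longer derivations are in the Appendix.

\section{Physical model}
\subsection{Schr\"odinger equation}

Each atom has a ground state $\ket C$ and two degenerate excited states $\ket A$, $\ket B$ of frequency $\omega_c$. As in Ref.~\cite{Li}, both atoms couple identically, in the rotating-wave approximation, to a vacuum environment with spectral density
\begin{equation}
J_{mn}(\omega)=\frac{1}{2\pi}\frac{\gamma_{mn}\kappa^2}{(\omega-\omega_c-\delta)^2+\kappa^2},
\end{equation}
extended over the real line. Here $\gamma_{AA}=\gamma_{BB}=\gamma_0>0$, $\gamma_{AB}=\gamma_{BA}=\theta\gamma_0$ and $\kappa>0$. There is no other decay channel. We put
\begin{equation}
\begin{gathered}
\ket\pm=(\ket A\pm\ket B)/\sqrt2,\qquad \lambda=\kappa+i\delta,\\
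\Omega=\sqrt{\gamma_0\kappa},\qquad g_\pm=\Omega\sqrt{(1\pm\theta)/2}.
\end{gathered}
\end{equation}
The transitions $\ket\pm\to\ket C$ then couple to independent fields with correlation functions $g_\pm^2e^{-\lambda t}$. Reversing the sign of $\theta$ exchanges $\ket+$ and $\ket-$, and reversing that of $\delta$ conjugates the atomic dynamics. We may thus take $0\le\theta\le1$ and $\delta\ge0$.

A Gaussian vacuum environment can be replaced by damped modes with the same correlation functions without changing the reduced dynamics \cite{Garraway,Tamascelli}. This was used for two excited qubits in Ref.~\cite{Mazzola}. Here it gives two modes $\hat b_\pm$, initially empty, and the equation
\begin{equation}\label{master}
\dot R=-\hat\Lambda R-R\hat\Lambda^\dagger+2\kappa\sum_{\mu=\pm}\hat b_\mu R\hat b_\mu^\dagger
\end{equation}
for the joint state, where
\begin{equation}
\hat\Lambda=\sum_{\mu=\pm}\left[\lambda\hat b_\mu^\dagger\hat b_\mu+ig_\mu(\hat S_\mu\hat b_\mu^\dagger+\hat S_\mu^\dagger\hat b_\mu)\right]
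\end{equation}
and $\hat S_\mu=\sum_{l=1}^2\ket C_l\bra\mu$. Between photon losses the state obeys the Schr\"odinger equation $\dot\Psi=-\hat\Lambda\Psi$, which does not increase the norm.

We use the atomic basis formed by $\ket{CC}$, $\ket{{+}{+}}$, $\ket{{-}{-}}$ and
\begin{equation}
\begin{aligned}
\ket{s_\mu},\ket{a_\mu}&=(\ket{\mu C}\pm\ket{C\mu})/\sqrt2,\\
\ket{s_0},\ket{a_0}&=(\ket{{+}{-}}\pm\ket{{-}{+}})/\sqrt2,
\end{aligned}
\end{equation}
with the upper sign for $s$. Each of these nine states $\ket e$, taken with empty modes, belongs to its own invariant block of $\hat\Lambda$. Let $F_e$ be its amplitude, $\bm y$ the vector of one-photon amplitudes in the block, and $z$ the amplitude of the two-photon state, if there is one. Then
\begin{equation}\label{block}
\begin{aligned}
\dot F_e&=-i\bm p\cdot\bm y,\\
\dot{\bm y}&=-\lambda\bm y-i\bm pF_e-i\bm qz,\\
\dot z&=-2\lambda z-i\bm q\cdot\bm y,
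\end{aligned}
\end{equation}
with initial value $(1,\bm0,0)$ and the real couplings of Table~\ref{tab}. In every block $w=|\bm p|\le\sqrt2\,\Omega$ and $|\bm q|\le\sqrt2\,w$.

\begin{table*}[t]
\caption{Blocks of $\hat\Lambda$. The two-photon states of the last two rows are $\ket{CC,2_\pm}$ and $\ket{CC,1_+1_-}$.}\label{tab}
\begin{ruledtabular}
\begin{tabular}{ccccc}
$e$ & one-photon states & $\bm p$ & $\bm q$ & $h_e=w^2/\Omega^2$\\ \hline
$CC,\ a_\pm$ & none & $0$ & $0$ & $0$\\
$s_\pm$ & $\ket{CC,1_\pm}$ & $\sqrt2g_\pm$ & $0$ & $1\pm\theta$\\
$a_0$ & $(g_-\ket{a_+,1_-}-g_+\ket{a_-,1_+})/\Omega$ & $\Omega$ & $0$ & $1$\\
${\pm}{\pm}$ & $\ket{s_\pm,1_\pm}$ & $\sqrt2g_\pm$ & $2g_\pm$ & $1\pm\theta$\\
$s_0$ & $\ket{s_-,1_+},\ \ket{s_+,1_-}$ & $(g_+,g_-)$ & $\sqrt2(g_-,g_+)$ & $1$
\end{tabular}
\end{ruledtabular}
\end{table*}

Eliminating $\bm y$ and $z$, we find that $F_e$ has the Laplace transform $1/[s+\Sigma(s)]$, where
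\begin{equation}\label{Sigma}
\Sigma(s)=\frac1{s+\lambda}\left[w^2-\frac{(\bm p\cdot\bm q)^2}{(s+\lambda)(s+2\lambda)+|\bm q|^2}\right].
\end{equation}
The functions $F_{s_\pm}$ are the $G_\pm$ of Ref.~\cite{Li}, up to the sign convention for $\delta$.

\subsection{Weak measurement and weak measurement reversal}

The atoms start in a separable state. A prior weak measurement turns this state into another separable state, so it is covered when we optimize the input. After the evolution we allow any separable operation
\begin{equation}\label{sep}
P\varrho=\sum_k(M_{1k}\otimes M_{2k})\rho(M_{1k}\otimes M_{2k})^\dagger,
\end{equation}
with $\sum_kM_{1k}^\dagger M_{1k}\otimes M_{2k}^\dagger M_{2k}\le1$. Here $P$ is the success probability and $\varrho$ is the normalized output. This class contains all local measurements with classical communication. Our upper bounds hold for the whole class, while our protocols need only one filter on each atom. The atoms pass through the evolution once, and no photon is detected.

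The reversal of strength $p_r$ in Ref.~\cite{Li} is the special case $M_1=M_2=\sqrt\eta\,\mathrm{diag}(\sqrt\eta,1,1)$, where $\eta=1-p_r$ and the first entry refers to $\ket C$.

\subsection{Density matrix of two V-type atoms}

By linearity it suffices to treat a pure input $\psi$. We write $\psi_e=\langle e|\psi\rangle$, and $[\phi]=\ket\phi\bra\phi$ for any vector, normalized or not. Expanding Eq.~(\ref{master}) in the number of lost photons gives
\begin{equation}\label{rhot}
\rho(t)=[K\psi]+\rho'(t),\qquad K=\sum_eF_e(t)[e].
\end{equation}
The positive operator $\rho'$ collects the terms with at least one photon in the modes or lost. It is supported on states with at most one excited atom, and its trace is $L=1-\|K\psi\|^2$.

Let $\Pi$ project onto the dark states, which are those with $h_e=0$. For $\theta<1$ the stationary state is (see Appendix)
\begin{equation}\label{stat}
\begin{aligned}
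\rho_\infty&=[\Pi\psi]+[\chi_+]+[\chi_-]+r[CC],\\
\chi_\pm&=o_\pm\psi_{s_\pm}\ket{CC}\mp\sqrt{\tfrac{1\pm\theta}{2}}\,\psi_{a_0}\ket{a_\mp},\\
r&=r_2+\sum_\mu(1-|o_\mu|^2)|\psi_{s_\mu}|^2,
\end{aligned}
\end{equation}
where $r_2=|\psi_{++}|^2+|\psi_{--}|^2+|\psi_{s_0}|^2$. For $\theta=1$ it is
\begin{equation}\label{stat1}
\begin{aligned}
\rho_\infty&=[\Pi\psi]+[\chi]+r[CC],\\
\chi&=o_+\psi_{s_+}\ket{CC}+\psi_{+-}\ket{C{-}}+\psi_{-+}\ket{{-}C},\\
r&=|\psi_{++}|^2+(1-|o_+|^2)|\psi_{s_+}|^2.
\end{aligned}
\end{equation}
The cavity parameters enter only through the overlaps of the emitted wave packets,
\begin{equation}\label{overlap}
o_\pm=\frac{2\sqrt{1\pm\theta}}{2\pm\theta+\theta^2\gamma_0/(2\kappa)\mp i\theta\delta/\kappa}.
\end{equation}
They equal 1 at $\theta=0$, and in general
\begin{equation}\label{gap}
1-|o_\pm|^2\ge\frac{\theta^2}{(2\pm\theta)^2}\ge\frac{\theta^2}{9}.
\end{equation}
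Equations (\ref{stat})--(\ref{overlap}) extend the Markovian result for $\theta=0$ \cite{Derkacz} to all couplings, detunings and SGI parameters.

\section{Entanglement negativity}

For a positive operator we define $\N(\rho)=\|\rho^{T_1}\|_1-\mathrm{Tr}\rho$. This is twice the modulus of the sum of the negative eigenvalues of the partial transpose, which is the normalization of Refs.~\cite{Wang,Li}. It is homogeneous and subadditive. If $\phi$ has Schmidt coefficients $\sigma_1\ge\sigma_2\ge\sigma_3$, with $\sum_i\sigma_i^2=\|\phi\|^2$, then \cite{Vidal}
\begin{equation}\label{pure3}
\N([\phi])=2\sum_{i<j}\sigma_i\sigma_j=2\|\phi\|^2-\sum_{i<j}(\sigma_i-\sigma_j)^2.
\end{equation}
For Schmidt rank at most two this becomes
\begin{equation}\label{pure2}
\N([\phi])=\|\phi\|^2-(\sigma_1-\sigma_2)^2.
\end{equation}
A Bell state, by which we mean a pure state with $\sigma_1=\sigma_2$ and $\sigma_3=0$, has $\N=1$. A maximally entangled qutrit state $\Phi$ has $\N=2$. Since $[\Phi]^{T_1}$ has operator norm $1/3$, every state satisfies
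\begin{equation}\label{fid}
\N(\rho)\ge3\bra\Phi\rho\ket\Phi-1.
\end{equation}

A vector with at most one excited atom has Schmidt rank at most two. Hence all states considered in Refs.~\cite{Wang,Li} have $\N\le1$, whatever filter is applied. For a general input, Eq.~(\ref{rhot}) gives
\begin{equation}\label{loss}
\N(\rho(t))\le\N([K\psi])+L\le2-L.
\end{equation}
Finally, the partial transpose of $G[a_+]+\nu[CC]$ has a single nondiagonal block, of size two. After normalization this state has
\begin{equation}\label{Rstate}
\N=\frac{\sqrt{G^2+\nu^2}-\nu}{G+\nu}\ge1-\frac{2\nu}{G}.
\end{equation}

\section{Results and Discussion}

We first optimize the measurements in the stationary regime, and then turn to the entanglement produced by detuning alone.

\subsection{Stationary entanglement with measurement reversal}

For $\theta<1$, both inputs of Ref.~\cite{Li} relax to $([a_+]+[CC])/2$ up to a local unitary. The reversal used there gives
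\begin{equation}\label{old}
\N=\frac{\sqrt{1+\eta^2}-\eta}{1+\eta},\qquad P=\frac{\eta^3(1+\eta)}2.
\end{equation}
At $p_r=0.9$ this reproduces the reported value $0.82$, with $P=5.5\times10^{-4}$. As $\N\to1$, it gives $P\simeq(1-\N)^3/16$.

Let $P^*(N)$ be the supremum of $P$ over all separable inputs and all operations (\ref{sep}) on $\rho_\infty$ with $\N(\varrho)\ge N$. It is zero if there are none.

\begin{theorem}\label{T1}
There is an absolute constant $c$ such that the following holds for all $\gamma_0$, $\kappa$ and $\delta$.

(a) If $\theta=0$ and $1/2\le N\le1$, then
\begin{equation}
\tfrac15\sqrt{1-N}\le P^*(N)\le c\sqrt{1-N}.
\end{equation}

(b) If $0<\theta<1$ and $1/2\le N\le1$, then
\begin{equation}
\tfrac14(1-N)\le P^*(N)\le c\,\theta^{-2}(1-N).
\end{equation}

(c) If $\theta=1$ and $1\le N\le2$, then
\begin{equation}
\tfrac3{200}(2-N)\le P^*(N)\le c\,(2-N).
\end{equation}
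\end{theorem}

The upper bounds are proved in the Appendix. The lower bounds come from three explicit protocols.

\emph{Perpendicular dipoles, $\theta=0$.} We take the input $\ket+\otimes(\sqrt{1-x}\ket C+\sqrt x\ket-)$, whose unfiltered negativity was studied in Ref.~\cite{Derkacz}. In Eq.~(\ref{stat}) we have $r=x/2$ and
\begin{equation}
\begin{gathered}
\Pi\psi=\sqrt{\tfrac{1-x}2}\ket{a_+},\qquad\chi_-=\tfrac{\sqrt x}2\ket{a_+},\\
\chi_+=\sqrt{\tfrac{1-x}2}\ket{CC}-\tfrac{\sqrt x}2\ket{a_-}.
\end{gathered}
\end{equation}
Apply the two filters of norm one
\begin{equation}
M_{1,2}=[+]+\ket C\left(\sqrt x\bra C\pm\sqrt{1-x}\bra-\right).
\end{equation}
They map $\ket{CC}$ to $x\ket{CC}$, $\ket{a_+}$ to $\sqrt x\ket{a_+}$, and $\ket{a_-}$ to $\sqrt{2x(1-x)}\ket{CC}$. The two terms of $\chi_+$ cancel, and
\begin{equation}
P\varrho=\frac{x(2-x)}4[a_+]+\frac{x^3}2[CC].
\end{equation}
By Eq.~(\ref{Rstate}), $\N\ge1-4x^2$. The choice $x=\sqrt{1-N}/2$ proves the lower bound in (a). For example, $x=0.1$ gives $\N>0.979$ with $P=0.048$.

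\emph{Partially aligned dipoles, $0<\theta<1$.} We take the input $\ket{{+}C}$ and omit the overall factor $\sqrt\eta$ from each reversal operator. The negativity in Eq.~(\ref{old}) is unchanged and is at least $1-2\eta$, while $P=\eta(1+\eta)/2$. Setting $\eta=(1-N)/2$ proves the lower bound in (b). The new content of this case is that no other input or measurement improves the exponent.

\emph{Parallel dipoles, $\theta=1$.} We take
\begin{equation}\label{input}
\psi=\tfrac15(2\ket++\ket-)\otimes(\sqrt2\ket C+\sqrt3\ket-).
\end{equation}
Its dark part has Schmidt rank three,
\begin{equation}
5\Pi\psi=\ket{k_1l_1}+\sqrt6\ket{k_2l_2}-\sqrt2\ket{C{+}},
\end{equation}
where
\begin{equation}
\begin{aligned}
\ket{k_1}&=\frac{2\ket+-\ket-}{\sqrt5},&\ket{l_1}&=\frac{\sqrt2\ket C-\sqrt3\ket-}{\sqrt5},\\
\ket{k_2}&=\frac{\ket++2\ket-}{\sqrt5},&\ket{l_2}&=\frac{\sqrt3\ket C+\sqrt2\ket-}{\sqrt5}.
\end{aligned}
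\end{equation}
By Eq.~(\ref{stat1}), the rest of $\rho_\infty$ has trace $16/25$ and is supported on the span of $\ket{CC}$ and $\ket{C{-}}$. For $0<\eta\le1$ we use the asymmetric reversal
\begin{equation}\label{filter}
\begin{aligned}
M_1&=[k_1]+[k_2]/\sqrt6+\sqrt{\eta/2}\,[C],\\
M_2&=[+]+\sqrt\eta\,([C]+[-]).
\end{aligned}
\end{equation}
It turns $\Pi\psi$ into a maximally entangled qutrit state of weight $3\eta/25$, and reduces the weight of the rest to $8\eta^2/25$. Equation (\ref{fid}) gives
\begin{equation}
P=\frac{\eta(3+8\eta)}{25},\qquad\N\ge\frac{6-8\eta}{3+8\eta}\ge2-8\eta.
\end{equation}
Setting $\eta=(2-N)/8$ proves the lower bound in (c). At $\eta=0.1$ we have $\N>1.36$ and $P=0.0152$. This negativity exceeds that of every single-excitation state, and the probability is more than 27 times that of Eq.~(\ref{old}) at the same $\eta$.

\begin{theorem}\label{T2}
The largest probability of obtaining an exact Bell state from $\rho_\infty$, over all separable inputs and separable operations, is $0$ for $\theta<1$ and $2/25$ for $\theta=1$.
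\end{theorem}

The first statement follows from Theorem~\ref{T1} at $N=1$. To attain $2/25$, we use the input (\ref{input}), apply $M_1$ of Eq.~(\ref{filter}) with $\eta=0$, and leave the second atom alone. The only surviving vector is $(\ket{k_1l_1}+\ket{k_2l_2})/5$. Optimality is proved in the Appendix. None of these protocols depends on $\gamma_0$, $\kappa$ or $\delta$.

The obstruction for $\theta<1$ is specific to the stationary state. Take the input $\ket{{+}{-}}$ and project both atoms onto their excited levels at time $t$. This removes $\rho'$ and leaves
\begin{equation}
\tfrac12(F_{s_0}+F_{a_0})\ket{{+}{-}}+\tfrac12(F_{s_0}-F_{a_0})\ket{{-}{+}}.
\end{equation}
For $\theta<1$, Eq.~(\ref{Sigma}) shows that neither coefficient vanishes identically. Both are analytic in $t$. Attenuating the larger one therefore gives an exact Bell state with probability $\frac12\min_\pm|F_{s_0}\pm F_{a_0}|^2$, which is positive except at isolated times.

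\subsection{Entanglement dynamics with detuning}

For $\theta>0$, let $\tau$ be the smallest positive solution of
\begin{equation}\label{tau}
\cos2\tau+\cos2\theta\tau=-1.
\end{equation}
A solution exists. Indeed, some odd integer $j$ satisfies $1/2\le j\theta\le3/2$, and the left side falls from 2 at $\tau=0$ to at most $-1$ at $\tau=j\pi/2$. With $\varphi_\pm=(1\pm\theta)\tau$, Eq.~(\ref{tau}) reads $\cos\varphi_+\cos\varphi_-=-1/2$. Define
\begin{equation}\label{uv}
\begin{aligned}
u_\pm&=\left(\frac{|\cos\varphi_\mp|}{|\cos\varphi_+|+|\cos\varphi_-|}\right)^{1/2},\\
\ket u&=u_+\ket++u_-\ket-,\\
\ket{v'}&=\sqrt2\,(u_-\sin\varphi_-\ket+-u_+\sin\varphi_+\ket-),\\
\psi&=\ket u\otimes(\sqrt2\ket C+\ket{v'})/\sqrt3.
\end{aligned}
\end{equation}

\begin{theorem}\label{T3}
Let $0<\theta\le1$ and $\delta^2\ge32\gamma_0\kappa$. Starting from the product state (\ref{uv}), at the time $t_*=2\tau|\lambda|^2/(\gamma_0\kappa\delta)$ we have
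\begin{equation}\label{main}
\N(\rho(t_*))\ge2-6\bar h\left[\frac{2\tau\kappa}{\delta}+\frac{3(1+4\tau)\gamma_0\kappa}{\delta^2}\right],
\end{equation}
where $\bar h=\sum_eh_e|\psi_e|^2\le4/3$. If $\theta=1$, one unitary on the first atom at $t_*$ makes this bound hold for all $t\ge t_*$.
\end{theorem}

To prove it, note that
\begin{equation}\label{h}
\hat h=\sum_eh_e[e]=\sum_{\mu=\pm}\frac{1+\mu\theta}2(\hat n_\mu+\hat X_\mu),
\end{equation}
where $\hat n_\mu$ counts the atoms in $\ket\mu$ and $\hat X_\mu=\ket{\mu C}\bra{C\mu}+\mathrm{H.c.}$ The four operators $\hat n_\pm$, $\hat X_\pm$ commute, and the $\hat n_\pm$ generate local unitaries. Hence $\Phi=e^{2i\tau\hat h}\psi$ is locally equivalent to
\begin{equation}\label{Phi}
\frac{\ket{u_c}\ket C+i\ket C\ket{u_s}+\ket u\ket{v'}}{\sqrt3},
\end{equation}
where $\ket{u_c}=\sqrt2\sum_\mu u_\mu\cos\varphi_\mu\ket\mu$ and $\ket{u_s}=\sqrt2\sum_\mu u_\mu\sin\varphi_\mu\ket\mu$. Our choice of $\tau$ and $u_\pm$ gives
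\begin{equation}
\sum_\mu u_\mu^2\cos\varphi_\mu=0,\qquad\sum_\mu u_\mu^2\cos^2\varphi_\mu=\tfrac12.
\end{equation}
So $(u_c,C,u)$ and $(C,u_s,v')$ are orthonormal bases, and $\Phi$ is maximally entangled. Also $\langle\hat X_\mu\rangle=0$ and $\langle\hat n_++\hat n_-\rangle=4/3$ in the state $\psi$, so that $\bar h\le4/3$.

It remains to compare $K$ with $e^{2i\tau\hat h}$. We show in the Appendix that, whenever $w\le|\lambda|/4$,
\begin{equation}\label{disp}
\left|F_e(t)-e^{-w^2t/\lambda}\right|\le\frac{3w^2}{|\lambda|^2}\left(1+\frac{w^2t}{|\lambda|}\right).
\end{equation}
This condition holds in every block, and $e^{-w^2t_*/\lambda}=e^{2i\tau h_e}e^{-2\tau h_e\kappa/\delta}$. Since $h_e\le2$ and $|\lambda|\ge\delta$, we get $|F_e(t_*)-e^{2i\tau h_e}|\le h_e\Delta$, where $\Delta$ is the square bracket in Eq.~(\ref{main}). Thus $\mathrm{Re}\bra\Phi K\ket\psi\ge1-\bar h\Delta$ and $|\bra\Phi K\ket\psi|^2\ge1-2\bar h\Delta$. Equations (\ref{rhot}) and (\ref{fid}) now give Eq.~(\ref{main}).

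For $\theta=1$, the maximally entangled state
\begin{equation}
\Phi_D=(\ket{{+}C}-\ket{C{+}}+\ket{{-}{-}})/\sqrt3
\end{equation}
is dark, and a unitary on the first atom maps $\Phi$ to $\Phi_D$. Taken with empty modes, $\Phi_D$ is annihilated by $\hat\Lambda$ and $\hat\Lambda^\dagger$. Its population therefore cannot decrease under Eq.~(\ref{master}), which completes the proof.

As an example, take the values $\kappa=0.1\gamma_0$ and $\delta=10\gamma_0$ of Ref.~\cite{Li}. For $\theta=1$ we have $\tau=\pi/3$ and $\bar h=2/3$, and Eq.~(\ref{main}) gives $\N>1.85$. For $\theta=1/2$ we have $\tau=\pi/2$, $\bar h=2/3$ and $\psi=\ket A\otimes(\sqrt2\ket C+\ket B)/\sqrt3$, and it gives $\N>1.78$. No postselection is involved.

The next result, proved in the Appendix, shows that the rate in Theorem~\ref{T3} cannot be improved and that the condition $\theta>0$ cannot be dropped.

\begin{theorem}\label{T4}
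For every separable input, all parameters and all times,
\begin{equation}\label{converse}
\N(\rho(t))\le2-\frac{\kappa}{100\left(\sqrt{\kappa^2+\delta^2}+5\sqrt{\gamma_0\kappa}\right)}.
\end{equation}
If $\theta=0$, then also $\N(\rho(t))\le2-c_0$, where $c_0>0$ does not depend on the input, $t$, $\gamma_0$, $\kappa$ or $\delta$.
\end{theorem}

For fixed $\theta>0$, $\gamma_0$ and $\kappa$, the smallest attainable deficit $2-\N$ is therefore of exact order $\kappa/\delta$ as $\delta\to\infty$. This holds for weak as well as strong coupling.

We now interpret these results. First, a detuned cavity exchanges the excitations $\ket+$ and $\ket-$ between the atoms, as in Ref.~\cite{Zheng}, at rates proportional to $1+\theta$ and $1-\theta$. The doubly excited part of the state is not exchanged and supplies the third term of Eq.~(\ref{Phi}). The difference of the two rates allows $\ket{u_c}$ to be orthogonal to $\ket u$. So although a small SGI parameter was found to be favorable in Ref.~\cite{Li}, SGI is necessary for free evolution to approach maximal entanglement. Second, for parallel dipoles the dark space contains states of Schmidt rank three. With the input (\ref{input}), every emission leaves the first atom in $\ket C$, where a local filter can reject it. Third, for perpendicular dipoles the states $\ket{s_\pm}$ and $\ket{a_0}$ emit identical wave packets. Their decay products stay coherent, so a filter can cancel the leading error by interference. Equation (\ref{gap}) shows that any nonzero $\theta$ spoils this cancellation.

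\section{Conclusion}

We have solved the model of two V-type atoms in a dissipative cavity beyond the single-excitation sector, and shown that this doubles the attainable negativity. Detuning alone brings a product state within order $\kappa/\delta$ of maximal qutrit entanglement exactly when SGI is present. In the stationary regime, the best success probability follows three different laws for perpendicular, partially aligned and parallel dipoles. For parallel dipoles an exact Bell state is obtained with the optimal probability $2/25$. The exponents and the value $2/25$ are sharp. We have not optimized the other constants, and our proof gives no numerical value for $c_0$. Emission outside the cavity and a splitting of the excited levels are not part of the model and remain to be studied.

\section*{Appendix}
\setcounter{equation}{0}
\renewcommand{\theequation}{A\arabic{equation}}

We often use Weyl's inequality for singular values: adding a vector of norm $\epsilon$ changes each Schmidt coefficient by at most $\epsilon$.

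\subsection*{1. Stationary state}

The dynamics takes place in the finite-dimensional space with at most two excitations. Since $\hat\Lambda+\hat\Lambda^\dagger=2\kappa\sum_\mu\hat b_\mu^\dagger\hat b_\mu$, an eigenvector of $\hat\Lambda$ whose eigenvalue has zero real part contains no photon. Its image is then a one-photon vector and so must vanish. Such vectors are the dark states with empty modes, which $\hat\Lambda^\dagger$ also annihilates. Hence $e^{-\hat\Lambda t}$ converges exponentially to $\Pi\otimes[\mathrm{vac}]$.

Let $\Psi(t)=e^{-\hat\Lambda t}\ket{\psi,\mathrm{vac}}$. At long times, the terms of Eq.~(\ref{master}) with no lost photon and with one lost photon tend to
\begin{equation}\label{jump}
[\Pi\psi]\quad\text{and}\quad2\kappa\sum_\mu\int_0^\infty\big[\Pi\bra{\mathrm{vac}}\hat b_\mu\Psi(t)\big]dt.
\end{equation}
The term with two lost photons is a multiple of $[CC]$, fixed by the trace.

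For $w_j>0$ let $x_j,y_j$ solve $\dot x_j=-iw_jy_j$ and $\dot y_j=-\lambda y_j-iw_jx_j$ with initial value $(1,0)$. The wave packet $f_j=\sqrt{2\kappa}\,y_j$ has unit norm in $L^2(0,\infty)$. We use $w_0=\Omega$ and $w_\pm=\Omega\sqrt{1\pm\theta}$. For $\theta<1$, Table~\ref{tab} shows that $\sqrt{2\kappa}\,\Pi\bra{\mathrm{vac}}\hat b_\pm\Psi$ equals
\begin{equation}
f_\pm\psi_{s_\pm}\ket{CC}\mp f_0\,(g_\pm/\Omega)\,\psi_{a_0}\ket{a_\mp}.
\end{equation}
For $\theta=1$ only the mode $+$ is excited, and $\ket{s_-}$ is dark as well. The corresponding vector is
\begin{equation}
f_+\psi_{s_+}\ket{CC}+f_0(\psi_{s_0}\ket{s_-}-\psi_{a_0}\ket{a_-}).
\end{equation}
Splitting $f_\pm$ into $o_\pm f_0$ and a part orthogonal to $f_0$, with $o_\pm=\int f_0^*f_\pm dt$, gives Eqs.~(\ref{stat}) and (\ref{stat1}).

To evaluate $o_\mu$, put $I_1=i\int x_0^*y_\mu dt$, $I_2=i\int y_0^*x_\mu dt$ and $D=w_0^2-w_\mu^2$. Integrating the derivatives of $x_0^*x_\mu$, $y_0^*y_\mu$ and $w_0x_0^*y_\mu+w_\mu y_0^*x_\mu$ gives
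\begin{equation}
\begin{gathered}
w_0I_2-w_\mu I_1=-1,\qquad w_0I_1-w_\mu I_2=o_\mu,\\
\lambda w_0I_1+\lambda^*w_\mu I_2=-Do_\mu/(2\kappa).
\end{gathered}
\end{equation}
The first two equations imply $DI_1=w_0o_\mu-w_\mu$ and $DI_2=w_\mu o_\mu-w_0$. Multiplying the third by $D$ yields
\begin{equation}
o_\mu\left(\frac{D^2}{2\kappa}+\lambda w_0^2+\lambda^*w_\mu^2\right)=2\kappa w_0w_\mu,
\end{equation}
which is Eq.~(\ref{overlap}).

\subsection*{2. Upper bounds in Theorem \ref{T1}}

We first take an arbitrary product input $\psi=u\otimes v$ and one pair of filters with $\|M_1\|,\|M_2\|\le1$. Put $\alpha=\|M_1\ket C\|$ and $\beta=\|M_2\ket C\|$. By symmetry we assume $\alpha\le\beta$. Equations (\ref{stat}) and (\ref{stat1}) have the form $\rho_\infty=\sum_j[\phi_j]$, where one of the vectors is $\sqrt r\ket{CC}$. Let $\phi_j'=(M_1\otimes M_2)\phi_j$ and
\begin{equation}
n=\sum_j\N([\phi_j']),\qquad E=N_0\sum_j\|\phi_j'\|^2-n,
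\end{equation}
with $N_0=1$ for $\theta<1$ and $N_0=2$ for $\theta=1$. By Eqs.~(\ref{pure3}) and (\ref{pure2}), each vector contributes a nonnegative amount to $E$. In particular
\begin{equation}\label{Er}
N_0r\alpha^2\beta^2\le E\le N_0.
\end{equation}
We bound $n$ in terms of $E$.

Suppose $\theta<1$. Let $r_1=\sum_\mu|\psi_{s_\mu}|^2$, and let $W$ be the weight of $\psi$ on $a_+,a_-,a_0$. Then $W=(1-|\langle u|v\rangle|^2)/2\le1/2$. If $\bm u,\bm v$ are the excited parts of $u,v$, we have
\begin{equation}
r_2,\ |\psi_{a_0}|^2=\tfrac12\left(|\bm u|^2|\bm v|^2\pm|\langle\bm u|\bm v\rangle|^2\right).
\end{equation}
So $|\psi_{a_0}|^2$ and $|\langle\bm u|\bm v\rangle|^2$ are both at most $r_2$. Moreover
$\sum_\mu|\psi_{a_\mu}|^2-r_1=-2\,\mathrm{Re}\,(u_Cv_C^*\langle\bm u|\bm v\rangle)$.
It follows that $W\le r_1+3\sqrt{r_2}$, and hence
\begin{equation}\label{W}
W^2\le10(r_1+r_2).
\end{equation}

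Each $\phi_j$ has the form $m_j\ket{CC}+\ket{\xi_jC}-\ket{C\xi_j}$, where the $\xi_j$ are excited vectors with $2\sum_j\|\xi_j\|^2=W$. The $2\times2$ coefficient matrix of this expression has determinant one, and its first two terms form a product vector. The Schmidt coefficients of $\phi_j'$ therefore satisfy
\begin{equation}\label{sv}
\sigma_1\sigma_2\le\alpha\beta\|\xi_j\|^2,\qquad\sigma_2\le\alpha\|\xi_j\|.
\end{equation}

\emph{Case $0<\theta<1$.} Equation (\ref{sv}) gives $n\le W\alpha\beta$, and Eq.~(\ref{gap}) gives $r\ge\theta^2(r_1+r_2)/9$. With Eqs.~(\ref{Er}) and (\ref{W}),
\begin{equation}\label{b1}
n^2\le90E/\theta^2.
\end{equation}

\emph{Case $\theta=0$.} From $2\sigma_1\sigma_2\le3\sigma_2^2+(\sigma_1-\sigma_2)^2$ and Eq.~(\ref{sv}) we get $n\le\frac32W\alpha^2+E$. The filtered vector $\chi_\mu'$ is a product vector of norm $|\psi_{s_\mu}|\alpha\beta$ plus a vector of norm at most $|\psi_{a_0}|(\alpha+\beta)/2\le\sqrt{r_2}\,\beta$. Its Schmidt coefficients thus obey
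\begin{equation}
\sqrt E\ge\sigma_1-\sigma_2\ge|\psi_{s_\mu}|\alpha\beta-2\sqrt{r_2}\,\beta.
\end{equation}
We multiply by $\alpha\le1$ and use Eq.~(\ref{Er}) with $r=r_2$. This gives $|\psi_{s_\mu}|\alpha^3\le3\sqrt E$, and so $(r_1+r_2)\alpha^6\le19E$. Since $W^3\le5(r_1+r_2)$, we obtain $(W\alpha^2)^3\le95E$. Therefore $n\le\frac32(95E)^{1/3}+E\le8E^{1/3}$, that is,
\begin{equation}\label{b2}
n^3\le512E.
\end{equation}

\emph{Case $\theta=1$.} Now
\begin{equation}\label{dark}
\begin{aligned}
\Pi\psi={}&(u_C\ket C+u_-\ket-)\otimes(v_C\ket C+v_-\ket-)\\
&+\zeta(\ket{{+}C}-\ket{C{+}}),
\end{aligned}
\end{equation}
where $\zeta=(u_+v_C-u_Cv_+)/2$. We have $\zeta^2=\psi_{s_+}^2/2-\psi_{++}\psi_{CC}$. By Eq.~(\ref{gap}), $|\zeta|^2\le|\psi_{s_+}|/2+|\psi_{++}|\le\frac52\sqrt r$.

Without its last term, the vector (\ref{dark}) has rank at most two. So its filtered version has $\sigma_3\le|\zeta|\alpha$, and its negativity is at most $6\sigma_1^2\le12\sigma_3^2+12(\sigma_1-\sigma_3)^2$. The other two vectors have rank at most two, so they contribute no more to $n$ than to $E$. Hence $n\le30\sqrt r\,\alpha\beta+12E$, and Eq.~(\ref{Er}) gives
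\begin{equation}\label{b3}
n^2\le1600E.
\end{equation}

\emph{General inputs and operations.} Equations (\ref{b1}), (\ref{b2}) and (\ref{b3}) all read $n^b\le c'E$, with $b=2$ or $3$. Write the input as a mixture of product vectors with probabilities $\pi_i$. Normalize each filter in Eq.~(\ref{sep}), and put $t_k=\|M_{1k}\|^2\|M_{2k}\|^2$. Taking the trace of the constraint on the filters gives $\sum_kt_k\le9$. If $\N(\varrho)\ge N$, subadditivity gives
\begin{equation}
\sum_{i,k}\pi_it_kn_{ik}\ge PN,\quad\sum_{i,k}\pi_it_kE_{ik}\le P(N_0-N).
\end{equation}
H\"older's inequality now yields
\begin{equation}
(PN)^b\le9^{b-1}c'P(N_0-N).
\end{equation}
As $N\ge1/2$, the three upper bounds follow.

\subsection*{3. Upper bound in Theorem \ref{T2}}

Let $\theta=1$. If a sum of positive operators has rank one, each term is proportional to it. So we may take a product input $u\otimes v$, and each filter with nonzero output maps the support of $\rho_\infty$ onto the line spanned by a Bell state. Any product vector in that image must be zero.

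If $r=0$, then $u_+v_+=0$ and $\psi_{s_+}=0$. In this case $\zeta=0$, both $\Pi\psi$ and $\chi$ are product vectors, and success is impossible. If $r>0$, then $\ket{CC}$ lies in the support. Each successful filter then has $M_1\ket C=0$ or $M_2\ket C=0$.

Suppose $M_1\ket C=0$. The image of $\chi$ is the product vector $u_-v_+M_1\ket-\otimes M_2\ket C$, so it vanishes. The image of the vector (\ref{dark}) must be entangled, which requires $u_-M_1\ket-\ne0$, $M_2\ket C\ne0$ and $\zeta\ne0$. Therefore $v_+=0$ and $u_+\ne0$. In the same way, $M_2\ket C=0$ forces $u_+=0$ and $v_+\ne0$. Only one alternative can thus occur for a given input, and we take the first.

The output of every successful filter is then its image of
\begin{equation}
\phi=\tfrac12u_+v_C\ket{{+}C}+u_-\ket-\otimes(v_C\ket C+v_-\ket-).
\end{equation}
The coefficient matrix $Z$ of $\phi$, with rows $+,-$ and columns $C,-$, must be invertible, and
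\begin{equation}
Z^{-1}=\begin{pmatrix}v_C^{-1}&0\\0&v_-^{-1}\end{pmatrix}\begin{pmatrix}2&0\\-2&1\end{pmatrix}\begin{pmatrix}u_+^{-1}&0\\0&u_-^{-1}\end{pmatrix}.
\end{equation}
Hence $(v_C,-v_-)Z^{-1}(u_+,-u_-)^T=5$. Both vectors here have norm at most one, so $\sigma_2(\phi)=1/\|Z^{-1}\|\le1/5$.

Let $\phi_0$ be the unit product vector that multiplies $\sigma_2(\phi)$ in the Schmidt decomposition. If the $k$th filter succeeds with probability $P_k$, its output has second Schmidt coefficient $\sqrt{P_k/2}$. By Weyl's inequality this is at most $\frac15\|(M_{1k}\otimes M_{2k})\phi_0\|$. Squaring and summing over $k$ gives $P\le2/25$.

\subsection*{4. Derivation of Eq.~(\ref{disp})}

Put $\epsilon=w/|\lambda|\le1/4$ and $m_0=w^2/\lambda$. The case $w=0$ is trivial. The vector $\xi=(1,\bm y,z)$ is an eigenvector of the block of $\hat\Lambda$ with eigenvalue $m$ if $m=\Sigma(-m)$ and
\begin{equation}\label{eig}
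z=-\frac{\bm p\cdot\bm q}{D_m},\qquad\bm y=-i\,\frac{\bm p+\bm qz}{\lambda-m},
\end{equation}
where $D_m=(\lambda-m)(2\lambda-m)+|\bm q|^2$.

On the disk $|m-m_0|\le3\epsilon^2|m_0|$ we have $|m|\le\frac{19}{16}\epsilon^2|\lambda|$, $|\lambda-m|\ge0.92|\lambda|$ and $|D_m|\ge1.6|\lambda|^2$. Consequently
\begin{equation}
\begin{aligned}
|\Sigma(-m)-m_0|&\le\frac{|m_0||m|}{|\lambda-m|}+\frac{2w^4}{|\lambda-m||D_m|}\\
&\le(1.3+1.4)\epsilon^2|m_0|.
\end{aligned}
\end{equation}
By Brouwer's theorem, $m\mapsto\Sigma(-m)$ has a fixed point $m$ in the disk. Equation (\ref{eig}) gives $|z|\le0.9\epsilon^2$ and $|\bm y|\le1.2\epsilon$. So $\xi'=(0,\bm y,z)$ satisfies $\|\xi'\|^2\le\frac32\epsilon^2$.

The matrix $U=e^{-\hat\Lambda t}$ of the block is symmetric and is a contraction. Using $U\xi=e^{-mt}\xi$ and its transpose, we find
\begin{equation}
\begin{aligned}
F_e(t)&=(\xi-\xi')^TU(\xi-\xi')\\
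&=e^{-mt}(1-\xi'^T\xi')+\xi'^TU\xi'.
\end{aligned}
\end{equation}
Both $m$ and $m_0$ have nonnegative real part. Hence $|F_e-e^{-mt}|\le3\epsilon^2$ and $|e^{-mt}-e^{-m_0t}|\le|m-m_0|t\le3\epsilon^2|m_0|t$. Adding these bounds proves Eq.~(\ref{disp}).

\subsection*{5. Proof of Theorem \ref{T4}}

By convexity we may take $\psi=u\otimes v$. Put $Q=(|\lambda|+5\Omega)/\kappa\ge1$. We first show that an amplitude cannot change without loss:
\begin{equation}\label{speed}
|1-F_e(t)|^2\le16Q\,(1-|F_e(t)|^2).
\end{equation}
Let $\ell=1-|F_e(t)|^2$ and $d=|1-F_e(t)|/4\le1/2$, and assume $d>0$. Let $T\le t$ be the first time at which $|1-F_e|=d$. Put $Y=(|\bm y|^2+|z|^2)^{1/2}\le1$ and $I=\int_0^TYdt'$.

The squared norm of the solution of Eq.~(\ref{block}) decreases at a rate of at least $2\kappa Y^2$. Hence $2\kappa\int_0^TY^2dt'\le\ell$ and $I^2\le T\ell/(2\kappa)$. The first line of Eq.~(\ref{block}) gives $d\le wI\le wT$. We multiply the second line by $1-t'/T$ and integrate by parts. As $\mathrm{Re}\,F_e\ge1/2$ on $[0,T]$, we obtain
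\begin{equation}
\frac{wT}4\le\left(\frac1T+|\lambda|+\sqrt2\,w\right)I.
\end{equation}
Multiplying by $I$ and using the preceding bounds gives
\begin{equation}
\frac{d}4\le\left(\frac wd+|\lambda|+\sqrt2\,w\right)\frac{\ell}{2\kappa}.
\end{equation}
Thus $d^2\le(|\lambda|+(2+\sqrt2)w)\ell/\kappa\le Q\ell$, which is Eq.~(\ref{speed}).

Summing with the weights $|\psi_e|^2$ gives $\|K\psi-\psi\|^2\le16QL$. The sum of the Schmidt coefficients is a norm, at most $\sqrt3$ times the Euclidean norm, and it equals one on $\psi$. Equation (\ref{loss}) therefore gives
\begin{equation}
\N(\rho(t))\le\left(1+4\sqrt{3QL}\right)^2-1+2L.
\end{equation}
If $L\le1/(100Q)$, the right side is below $1.9$. Otherwise we use $\N\le2-L$. In both cases Eq.~(\ref{converse}) follows.

Now let $\theta=0$. By Table~\ref{tab} and Eq.~(\ref{Sigma}),
\begin{equation}
F_{s_\pm}=F_{a_0}=G,\qquad F_{++}=F_{--}=F_{s_0}=F,
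\end{equation}
with $|F|,|G|\le1$. Treat $F$ and $G$ as independent points of the closed unit disk. The bound $\N([K\psi])+L$ is then a continuous function of $(u,v,F,G)$ on a compact set that does not depend on the parameters. It equals 2 only if $K\psi$ is normalized and maximally entangled. It suffices to exclude this.

If $\|K\psi\|=1$, each of $F$ and $G$ either has modulus one or multiplies a zero component. We may thus assume $|F|=|G|=1$. Then $K$ is unitary and commutes with $V\otimes V$ for every unitary $V$ of the two excited levels. It therefore preserves the excited block of the sum of the two reduced states. Maximal entanglement requires
\begin{equation}
[\bm u]+[\bm v]=\tfrac23([+]+[-]).
\end{equation}
So $\bm u$ and $\bm v$ are orthogonal, each with squared norm $2/3$. After a choice of phases and of $V$, we have $u=(\ket C+\sqrt2\ket+)/\sqrt3$ and $v=(\ket C+\sqrt2\ket-)/\sqrt3$. In the order $C,+,-$, the coefficient matrix of $K\psi$ is
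\begin{equation}
\frac13\begin{pmatrix}1&\frac{G-1}{\sqrt2}&\frac{G+1}{\sqrt2}\\[3pt]\frac{G+1}{\sqrt2}&0&F+G\\[3pt]\frac{G-1}{\sqrt2}&F-G&0\end{pmatrix}.
\end{equation}
Its rows must be orthogonal. The last two rows force $G=\pm1$. If $G=1$, the first two rows force $F=-2$. If $G=-1$, the first and third rows force $F=-2$. Both contradict $|F|=1$, and the theorem follows.

\end{document}
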